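# An integral test for the explosion of multitype branching and affine processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient integral test for a finite-dimensional affine Markov process on an arbitrary closed state space to be conservative. No moment, regular variation or irreducibility assumption is made. As a special case we obtain the explosion criterion for continuous-state branching processes with any finite number of types: in Grey's integral, the branching mechanism is replaced by the Perron root of the matrix of marginal mechanisms. The test also covers multitype Markov branching processes and matrix-valued affine processes. On the canonical state space, it decides when a nonnegative affine stochastic exponential is a true martingale.

## 1. Introduction

A one-type continuous-state branching process with mechanism $\varphi$, $\varphi(0)=0$, is conservative (does not explode) if and only if $\int_{0+}ds/|\varphi(s)|=\infty$ [9, 11]. The discrete analogue is the Harris–Dynkin criterion [10]. In higher dimension the following was known.

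* Duffie, Filipović and Schachermayer [8, Section 9] gave a sufficient moment condition for affine processes on $\mathbb R_+^d\times\mathbb R^{n-d}$. There is a similar condition on the cone of positive semidefinite matrices [6].
* Mayerhofer, Muhle-Karbe and Smirnov [13, Theorem 3.4] proved that, without killing, conservativeness is equivalent to uniqueness of the zero solution of a non-Lipschitz Riccati system. They obtain an explicit test when $d=1$.
* Chaumont and Marolleau [5] extended Grey's *extinction* condition to several types. In Section 2.1 they record that a necessary and sufficient condition on the mechanism for conservativeness is an open question when $d>1$, and they do not pursue it.
* Chaumont and Lamoureux [4] recently obtained necessary conditions and sufficient conditions for multitype continuous-state branching processes. According to their summary, they obtain a necessary and sufficient condition for two types that cannot regenerate themselves.

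Theorem 1 below settles the question for all $d$ and all mechanisms. Theorem 2 settles it for affine processes on every closed state space.

Our starting point is the method of [5]. There the Riccati system is bounded using its one-variable marginals, and then compared with a scalar equation along the diagonal. For extinction this is sharp because the off-diagonal terms are of lower order. For explosion they can dominate, and comparison along the diagonal is no longer sharp.

We therefore let the direction of comparison depend on the scale. At scale $1/r$ we linearise the system and project it on a Perron eigenvector, with eigenvalue $\rho(r)$. The main estimate (Lemma 6) says that this eigenvector degenerates at most polynomially in $\rho(r)$. That loss is harmless if the direction is changed only at the scales $r=\exp(2^k)$. Rapidly growing scales are a familiar device in explosion problems; see [1].

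## 2. Results

### Setting

Let $D\subset\mathbb R^n$ be closed, with affine hull $\mathbb R^n$. Let $X$ be a Markov process on $D$ with lifetime $\zeta$. It is *conservative* if $\mathbb P_x(\zeta=\infty)=1$ for all $x\in D$.

Let $C$ be the cone of affine functions that are nonnegative on $D$, and let $W=C-C$. Fix affinely independent points $y_0,\dots,y_n\in D$ and put $\|f\|=\max_i|f(y_i)|$. A vector $\xi\in\mathbb R^n$ acts on $W$ by $\xi(f)=\langle\nabla f,\xi\rangle$. Throughout, *curves* are continuously differentiable, and $\lambda(A)$ is the largest real part of an eigenvalue of $A$.

We call $X$ *affine* if for each $f\in C$ there is a curve $t\mapsto U_tf\in C$ such that
$$\mathbb E_x[e^{-f(X_t)};\,t<\zeta]=e^{-U_tf(x)},\qquad \partial_tU_tf=R(U_tf),\qquad U_0f=f,\tag{1}$$
where
$$R(f)(x)=k(x)+\langle\nabla f,b(x)\rangle-\tfrac12\langle\nabla f,a(x)\nabla f\rangle+\int\big(1-e^{-\xi(f)}-\xi(f)1_{|\xi|\le1}\big)K(x,d\xi).\tag{2}$$
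Here $k,b,a,K$ are affine in $x$. For $x\in D$, the matrix $a(x)$ is positive semidefinite and $K(x,\cdot)$ is a Lévy measure carried by $D-x$.

Every stochastically continuous affine process in the usual Fourier–Laplace sense has these properties, by [12, Section 3] or [7, Theorem 6.4]. The support property holds because $K(x,\cdot)$ is the vague limit on $\mathbb R^n\setminus\{0\}$ of $t^{-1}\mathbb P_x(X_t-x\in\cdot)$. The expectation in (1) never vanishes: $\mathbb P_x(t<\zeta)>0$ on $D$ for small $t$, and hence for all $t$ by the Markov property. Minimal Markov branching processes on $\mathbb N_0^d$ also satisfy (1) and (2), by the backward equation.

The process is conservative exactly when $U_t0\equiv0$, which forces $k=R(0)=0$. **We assume $k=0$ from now on.**

### Branching processes and the canonical state space

Suppose that the closed convex hull of $D$ is $\mathbb R_+^d\times\mathbb R^{n-d}$. Then $C$ is generated by $1,x_1,\dots,x_d$. For $1\le i,j\le d$ and $s\ge0$, set
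$$\Psi_{ij}(s)=\text{the coefficient of }x_i\text{ in }R(sx_j).$$
The two main cases are these.

* For a continuous-state branching process with mechanism $(\varphi_1,\dots,\varphi_d)$ as in [5], $\Psi_{ij}(s)=-\varphi_i(s\mathrm e_j)$.
* If individuals of type $i$ die at rate $q_i$ and leave $Y_{ij}$ children of type $j$, then $\Psi_{ij}(s)=q_i\,\mathbb E[1-e^{-s(Y_{ij}-\delta_{ij})}]$.

Draw an edge $i\to j$ when $\Psi_{ij}\not\equiv0$. A *class* is a strongly connected component $\Gamma$ of this graph; singletons are allowed. Put $\Psi_\Gamma=(\Psi_{ij})_{i,j\in\Gamma}$ and
$$\Lambda_\Gamma(s)=\max\big|\Psi_{i_1i_2}(s)\Psi_{i_2i_3}(s)\cdots\Psi_{i_pi_1}(s)\big|^{1/p},$$
where the maximum is over $p\ge1$ and distinct $i_1,\dots,i_p\in\Gamma$.

**Theorem 1.** *The following are equivalent.*

*(a) $X$ is conservative.*

*(b) For every class $\Gamma$, $\displaystyle\int_0^1\frac{ds}{s\vee\lambda(\Psi_\Gamma(s))}=\infty$.*

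*(c) For every class $\Gamma$, $\displaystyle\int_0^1\frac{ds}{s\vee\Lambda_\Gamma(s)}=\infty$.*

In particular, explosion does not depend on how the coordinates of a jump are coupled.

### Arbitrary state spaces

We need a substitute for classes. A cone is *proper* if it is closed, convex, pointed and has nonempty interior. The cone $C$ is proper in $W$. Its dual cone is $C^*$, and its *exposed faces* are the sets $C\cap\ker\ell$ with $\ell\in C^*$. Define
$$Lf=\langle\nabla f,b(\cdot)\rangle+\int_{|\xi|>1}\frac{\xi(f)}{|\xi|}K(\cdot,d\xi).$$
We show in Section 5 that $LW\subset W$ and that $e^{tL}C\subset C$ for $t\ge0$.

Call the pair $(C,L)$ *irreducible* if no exposed face other than $\{0\}$ and $C$ is invariant under $(e^{tL})_{t\ge0}$. If there is such a face $F$, put
$$E=\{\ell\in C^*:\ell|_F=0\},\qquad N=\bigcap_{\ell\in E}\ker\ell,\qquad \bar C=\{f+N:\ \ell(f)\ge0\ \ \forall\ell\in E\}.\tag{3}$$
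Then $F=C\cap N$, the cone $F$ is proper in $\operatorname{span}F$, and $\bar C$ is proper in $W/N$. If a linear map preserves $C$ and $F$, its adjoint preserves $E$. So the map preserves $N$ and induces a map preserving $\bar C$.

We may therefore *split* $(C,L)$ into its restriction to $\operatorname{span}F$ and its quotient on $W/N$. Both spaces are nonzero and have smaller dimension. Continue splitting, with any choice of faces, until all pairs are irreducible. We call the resulting pairs *blocks*. There are at most $n+1$ of them.

Each block $\beta$ lives on a space $W_\beta/N_\beta$ with $N_\beta\subset W_\beta\subset W$. Let $|\xi|_\beta$ be the norm of the functional $\xi$ on $W_\beta$. For $r\ge1$ and $f\in W_\beta$, set
$$L_r^\beta f=\langle\nabla f,b(\cdot)\rangle+\int_{|\xi|>1}\Big(1\wedge\frac r{|\xi|_\beta}\Big)\xi(f)\,K(\cdot,d\xi).$$
This is the drift obtained by shortening the large jumps to length at most $r$. We shall see that it induces an operator on $W_\beta/N_\beta$. Let $\rho_\beta(r)$ be the largest real part of an eigenvalue of that operator.

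**Theorem 2.** *An affine process with $k=0$ is conservative if and only if*
$$\int_1^\infty\frac{dr}{r\,(1\vee\rho_\beta(r))}=\infty\qquad\text{for every block }\beta.$$

### Exponential martingales

**Corollary 3.** *Let $X$ be a conservative, stochastically continuous affine process on $\mathbb R_+^d\times\mathbb R^{n-d}$ in the sense of [8]. Write $a(x)=a_0+\sum_{i\le d}x_ia_i$ and $K(x,\cdot)=K_0+\sum_{i\le d}x_iK_i$. Suppose that the stochastic exponential $\mathcal E(X^p)$ of the $p$-th coordinate is a nonnegative local martingale under every $\mathbb P_x$. Then it is a martingale under every $\mathbb P_x$ if and only if the matrix*
$$\Psi^\star_{ij}(s)=\Psi_{ij}(s)+s\,(a_i)_{jp}+\int\xi_p(1-e^{-s\xi_j})K_i(d\xi),$$
*with its own classes, satisfies condition (b) of Theorem 1.*

*Proof.* By [13, Theorem 4.4], the martingale property is equivalent to conservativeness of the affine process with no killing and with
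$$a^\star=a,\qquad K^\star=(1+\xi_p)K,\qquad b^\star=b+a\mathrm e_p+\int_{|\xi|\le1}\xi_p\,\xi\,K(\cdot,d\xi).$$
By (2), its matrix is $\Psi^\star$. Apply Theorem 1. ∎

## 3. Three lemmas on positive semigroups

In Sections 3 and 4, $C$ is any proper cone in a normed space $W$ of finite dimension $m\ge1$. We write $f\le g$ if $g-f\in C$. An operator is *positive* if it preserves $C$, and $A\le A'$ means that $A'-A$ is positive. We call $A$ a *generator* if $e^{tA}$ is positive for all $t\ge0$. A generator $A$ is *irreducible* if the pair $(C,A)$ is.

Fix $\mathbf e\in\operatorname{int}C$ such that $-\mathbf e\le h\le\mathbf e$ whenever $\|h\|\le1$. The letter $c$ denotes positive constants that may change from one occurrence to the next.

We use the following standard facts [3, 14].

* $A$ is a generator if and only if $\ell(Ag)\ge0$ whenever $g\in C$, $\ell\in C^*$ and $\ell(g)=0$.
* For a generator $A$, $\lambda(A)$ is an eigenvalue. It has an eigenvector in $C$ and a left eigenvector in $C^*$.
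* If $A$ is a generator and $A\le A'$, then $e^{tA}\le e^{tA'}$ and $\lambda(A)\le\lambda(A')$. In particular, $A'$ is irreducible if $A$ is.
* If $0\le g\le f$, then $\|g\|\le c\|f\|$.

**Lemma 4.** *Let $A$ be a generator and let $\theta,\theta'\ge2\|A\|+1$. With a constant $c_m$ depending only on $m$,*
$$(\theta'-A)^{-1}\le c_m\max\{\theta/\theta',(\theta/\theta')^m\}\,(\theta-A)^{-1}.$$

*Proof.* Fix $f\in C$ and $\ell\in C^*$. For $z\ge2\|A\|+1$, the function
$$h(z)=\ell((z-A)^{-1}f)=\int_0^\infty e^{-zt}\ell(e^{tA}f)\,dt$$
is nonnegative and nonincreasing. By Cramer's rule, $h(z)=p(z)/\det(z-A)$ with $\deg p\le m-1$. Moreover $(z/2)^m\le\det(z-A)\le(2z)^m$.

Hence $|p(\theta v)|\le(4\theta)^mh(\theta)$ for $1\le v\le2$. All norms on polynomials of degree less than $m$ are equivalent, so the coefficients of $v\mapsto p(\theta v)$ are bounded by $c_m\theta^mh(\theta)$. Evaluating at $v=\theta'/\theta$ and enlarging $c_m$ gives
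$$h(\theta')\le c_mv^{-m}\max(1,v^{m-1})\,h(\theta).$$
Since $f$ and $\ell$ were arbitrary, the lemma follows. ∎

**Lemma 5.** *Fix a generator $B$ and $\alpha>0$. Uniformly over positive operators $P$,*
$$1\vee\lambda(B+\alpha P)\asymp1\vee\lambda(B+P).$$

*Proof.* By monotonicity and rescaling of $P$, it suffices to prove the upper bound for $\alpha>1$. Put
$$\theta=2\|B\|+1+(1\vee\lambda(B+P)),\qquad \theta'=\lambda(B+\alpha P).$$
We may assume $\theta'\ge\theta$. The vector
$$v=(\theta-B-P)^{-1}\mathbf e=\int_0^\infty e^{-\theta t}e^{t(B+P)}\mathbf e\,dt$$
is interior to $C$. Since $(\theta-B)v=Pv+\mathbf e$, we have $(\theta-B)^{-1}Pv\le v$.

Choose $g\in C\setminus\{0\}$ with $(B+\alpha P)g=\theta'g$, and let $t>0$ be minimal with $g\le tv$. By Lemma 4,
$$g=\alpha(\theta'-B)^{-1}Pg\le\alpha c_m\frac\theta{\theta'}(\theta-B)^{-1}Pg\le\alpha c_m\frac\theta{\theta'}\,tv.$$
Minimality of $t$ gives $\theta'\le\alpha c_m\theta$. ∎

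**Lemma 6.** *Let $A_1$ be an irreducible generator. There is $c>0$ with the following property. If $A\ge A_1$, and $\ell\in C^*$ satisfies $\ell\circ A=\lambda(A)\ell$ and $\ell(\mathbf e)=1$, then $\|\ell\|\le1$ and*
$$\ell(f)\ge c\,(1\vee\lambda(A))^{-m}\|f\|\qquad(f\in C).$$

*Proof.* The bound $\|\ell\|\le1$ follows from the choice of $\mathbf e$. Let $\theta_0=2\|A_1\|+1$. For any nonzero $\ell'\in C^*$, the set
$$\{f\in C:\ell'((\theta_0-A_1)^{-1}f)=0\}=\{f\in C:\ell'(e^{tA_1}f)=0\ \ \forall t\ge0\}$$
is an invariant exposed face different from $C$. It is therefore $\{0\}$. So $(\theta_0-A_1)^{-1}$ maps $C\setminus\{0\}$ into $\operatorname{int}C$. By compactness, $(\theta_0-A_1)^{-1}f\ge c\|f\|\mathbf e$ on $C$. Lemma 4 then gives
$$(\theta-A_1)^{-1}f\ge c\,\theta^{-m}\|f\|\mathbf e\qquad(\theta\ge\theta_0,\ f\in C).$$
Take $\theta=\theta_0+(1\vee\lambda(A))$ and $g=(\theta-A_1)^{-1}f\in C$. Then
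$$\ell(f)=\ell((\theta-A_1)g)\ge\ell((\theta-A)g)=(\theta-\lambda(A))\ell(g)\ge c\,\theta^{-m}\|f\|.\qquad∎$$

## 4. An Osgood test on a cone

### Systems

A *system* on $C$ consists of:

* a generator $B$ and a positive operator $S$;
* a finite measure space $(\Omega,\nu)$;
* measurable families $\xi_\omega\in W^*$ and $\kappa_\omega\in C$, with $\|\kappa_\omega\|\le1$, such that $T_\omega f:=f+\xi_\omega(f)\kappa_\omega$ is a positive operator for almost every $\omega$.

We usually omit $\omega$. Define
$$G(f)=Sf+\int\big[2f+(\xi(f)\wedge1)\kappa\big]\,d\nu\qquad(f\in C).\tag{4}$$
As a function of $f$, the integrand vanishes at $0$ and is continuous and piecewise affine. Its linear parts are $I+T$ and $2I$, both positive. So it is nondecreasing, and it lies between $0$ and $2f+\kappa$. Hence $G:C\to C$ is continuous and nondecreasing, with $G(0)=0$.

We study two properties of a system, uniqueness and escape.

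**(U)** Every curve $u:[0,\infty)\to C$ with $u(0)=0$ and $u'\le Bu+G(u)$ vanishes identically.

**(E)** For every $\gamma\ge0$ there are $t_*,\delta>0$ with the following property. Every curve $u:[0,t_*]\to C$ with $u(0)\in\operatorname{int}C$ and $u'\ge(B-\gamma)u+\frac12G(u)$ satisfies $\max\|u\|\ge\delta$.

**Lemma 7.** *Let*
$$A=B+\alpha S+\int wT\,d\nu+\gamma I,\tag{5}$$
*where $\alpha>0$, $\gamma\in\mathbb R$, $w>0$ and $\int w\|T\|\,d\nu<\infty$. An exposed face $F$ is invariant under $(e^{tA})_{t\ge0}$ if and only if it is invariant under $(e^{tB})_{t\ge0}$, under $S$, and under almost every $T$.*

*Proof.* We may take $\gamma=0$. Recall that $F=C\cap\operatorname{span}F$, and that $0\le g\le f\in F$ implies $g\in F$. The "if" part follows because $A$ is then a generator preserving $\operatorname{span}F$.

Conversely, $0\le e^{tB}\le e^{tA}$ shows that $e^{tB}F\subset F$. The positive operator $A-B$ therefore preserves $\operatorname{span}F$, and hence $F$. Let $f\in F$ and let $\Omega'\subset\Omega$ be measurable. Both $Sf$ and $\int_{\Omega'}wTf\,d\nu$ lie between $0$ and $(A-B)f$, so they belong to $F$. Since $\Omega'$ is arbitrary, $Tf\in\operatorname{span}F$ almost everywhere. Apply this to a finite subset of $F$ that spans $\operatorname{span}F$. ∎

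Thus all operators of the form (5) have the same invariant exposed faces. We call these the invariant faces of the system, and we define irreducibility of the system accordingly.

### Irreducible systems

A *linearisation* of an irreducible system is a nondecreasing family $(P_r)_{r\ge1}$ of positive operators such that, for some $M\ge1$ and all $r\ge1$:

* **(L1)** $G(f)\ge M^{-1}P_rf$ for $f\in C$ with $\|f\|\le1/r$;
* **(L2)** $G(f)\le MP_r(f+\mathbf e/r)$ for all $f\in C$;
* **(L3)** $\|P_r\|\le Mr$, and $B+\alpha P_1$ is irreducible for every $\alpha>0$.

**Lemma 8.** *Every irreducible system has the linearisation*
$$P_r=S+\int(I+\tau_rT)\,d\nu,\qquad\tau_r=1\wedge\frac r{\|\xi\|}.\tag{6}$$

*Proof.* Monotonicity and the norm bound are clear. Irreducibility follows from Lemma 7. Let $g$ denote the integrand in (4). Then
$$g=(2-\eta)f+\eta Tf,\qquad\eta=1/(1\vee\xi(f)).$$
If $\|f\|\le1/r$, then $\eta\ge\tau_r$, so $g\ge(I+\tau_rT)f$. This proves (L1).

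If $\|\xi\|\le r$, then $g\le f+Tf=(I+\tau_rT)f$. If $\|\xi\|>r$, choose $h$ with $\|h\|=1$ and $\xi(h)=\|\xi\|$. Then
$$T\mathbf e\ge Th=h+\|\xi\|\kappa\ge-\mathbf e+\|\xi\|\kappa.$$
Hence $\kappa\le(I+\tau_rT)\mathbf e/r$, and $g\le2f+\kappa\le2(I+\tau_rT)(f+\mathbf e/r)$. This proves (L2). ∎

**Proposition 9.** *Let $(P_r)$ be any linearisation of an irreducible system, and put*
$$J=\int_1^\infty\frac{dr}{r\,(1\vee\lambda(B+P_r))}.$$
*If $J=\infty$, then (U) holds. If $J<\infty$, then (E) holds.*

*Proof.* Put $r_j=\exp(2^j)$, so that $r_{j+1}=r_j^2$. Both parts use a family $A_r=B-\gamma+\alpha P_r$ with fixed $\alpha>0$ and $\gamma\ge0$. Let $\sigma(r)=1\vee\lambda(A_r)$, and let $\ell_r$ be a left eigenvector of $A_r$ as in Lemma 6. By (L3), that lemma applies with a constant independent of $r$.

The function $\sigma$ is nondecreasing, and $\int_{r_j}^{r_{j+1}}dr/r=2^j$. So Lemma 5 gives
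$$J<\infty\iff\sum_j2^j/\sigma(r_j)<\infty.\tag{7}$$

*Failure of (U) implies $J<\infty$.* Take $A_r=B+MP_r$, and let $u$ be a nonzero curve as in (U). By (L2),
$$u'\le A_r(u+\mathbf e/r)-B\mathbf e/r.$$
The scalar function $z_r=\ell_r(u)+1/r$ is at least $1/r$. It therefore satisfies
$$z_r'\le\sigma(r)z_r+\|B\mathbf e\|/r\le c\,\sigma(r)z_r.\tag{8}$$

For large $j$, let $t_j$ be the first time at which $\|u\|=1/r_j$. These times are finite and decreasing, so $\sum(t_j-t_{j+1})<\infty$. Take $r=r_{j+1}$ and write $\sigma=\sigma(r_{j+1})$. Lemma 6 gives
$$z_r(t_{j+1})\le2r_j^{-2},\qquad z_r(t_j)\ge c\,\sigma^{-m}r_j^{-1}.$$
Integrating (8), we obtain
$$c\,\sigma\,(t_j-t_{j+1})\ge2^j-m\log\sigma-c.$$
If $m\log\sigma\le2^{j-1}$ and $j$ is large, this yields $2^j/\sigma\le c(t_j-t_{j+1})$. If $m\log\sigma>2^{j-1}$, then $2^j/\sigma\le2^j\exp(-2^{j-1}/m)$. Both bounds are summable, so $J<\infty$ by (7).

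*$J<\infty$ implies (E).* Take $A_r=B-\gamma+P_r/(2M)$. By (7), there is $j_0$ such that $\sigma(r_j)=\lambda(A_{r_j})$ for $j\ge j_0$. With a constant $c_*$ to be chosen, set
$$h_j=\frac{c_*2^j}{\sigma(r_j)},\qquad t_*=\sum_{j\ge j_0}h_j<\infty,\qquad\delta=\frac1{r_{j_0}}.$$

Let $u$ be a curve as in (E). Suppose that $j\ge j_0$, $\|u(t)\|\ge1/r_{j+1}$ and $t+h_j\le t_*$. We claim that $\|u\|\ge1/r_j$ somewhere on $[t,t+h_j]$.

If not, (L1) gives $\ell_{r_j}(u)'\ge\sigma(r_j)\ell_{r_j}(u)$ on that interval. Lemma 6 and the bound $\sigma(r_j)\le cr_j$ then give
$$r_j^{-1}\ge\ell_{r_j}(u(t+h_j))\ge e^{c_*2^j}\,c\,\sigma(r_j)^{-m}r_j^{-2}\ge c\,r_j^{\,c_*-m-2}.$$
For $c_*$ large enough this fails for every $j$, which proves the claim.

Since $u(0)\ne0$, we have $\|u(0)\|\ge1/r_{j+1}$ for some $j\ge j_0$. Apply the claim successively with $j,j-1,\dots,j_0$. This gives $\max\|u\|\ge\delta$. ∎

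### Reducible systems

Let $F\ne\{0\},C$ be an invariant face of a system, and define $N$ and $\bar C$ by (3). Let $W'/N'$ denote either $\operatorname{span}F/\{0\}$ with the cone $F$, or $W/N$ with the cone $\bar C$. Give it the induced norm. By Lemma 7 and the remark after (3), the operators $e^{tB}$, $S$ and almost every $T$ induce positive operators on $W'/N'$.

Consider the map induced on $W'/N'$ by $T-I:f\mapsto\xi(f)\kappa$.

* If it is zero, replace $(\xi,\kappa)$ by $(0,0)$.
* Otherwise $\kappa\in W'\setminus N'$ and $\xi|_{N'}=0$. Then $\kappa$ induces an element of the new cone of norm at most $1$, and $\xi$ induces a functional of norm $\|\xi|_{W'}\|$.

This defines the *restricted system* on $F$ and the *quotient system* on $\bar C$. Note that $(\xi(f)\wedge1)\kappa$ is a scalar multiple of $\xi(f)\kappa$. So the function (4) of the restricted system is $G|_F$. That of the quotient system satisfies $\bar G\circ q=q\circ G$ on $C$, where $q:W\to W/N$ is the projection.

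**Lemma 10.** *If both induced systems have (U), so does the original system. If either has (E), so does the original system.*

*Proof.* Let $u$ be a curve as in (U). Then $qu$ is such a curve for the quotient, so $qu=0$. Hence $u$ takes values in $C\cap N=F$. Now $Bu+G(u)-u'\in C\cap\operatorname{span}F=F$. Property (U) for the restricted system gives $u=0$.

Next let $u$ be a curve as in (E). The map $q$ is open, so $qu$ is such a curve for the quotient. Also $\|qu\|\le\|u\|$. This settles the case in which the quotient has (E).

Suppose instead that the restricted system has (E), with constants $t_*,\delta$. Choose $g$ in the relative interior of $F$ with $g\le u(0)$. Put $v_0=0$ and
$$v_{j+1}(t)=e^{t(B-\gamma)}g+\tfrac12\int_0^te^{(t-s)(B-\gamma)}G(v_j(s))\,ds.$$
By variation of constants and monotonicity of $G$, we have $v_j(t)\in F$ and $v_j\le v_{j+1}\le u$. So $v_j$ converges pointwise and boundedly to some $v\le u$. The limit solves the integral equation. It is therefore a curve in $F$ with $v(0)=g$ and $v'=(B-\gamma)v+\frac12G(v)$. Hence $\delta\le\max\|v\|\le c\max\|u\|$. ∎

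## 5. The system of an affine process

We return to the setting of Section 2. Put $\nu=\sum_{i=0}^nK(y_i,\cdot)$. Choose $c_0\ge1$ such that $|\xi(f)|\le c_0|\xi|\,\|f\|$ for all $\xi$ and $f$.

**Lemma 11.** *We can write $K(x,d\xi)=\kappa_\xi(x)\nu(d\xi)$ in such a way that, for $\nu$-almost every $\xi$, we have $\kappa_\xi\in C$, $\|\kappa_\xi\|\le1$, and for all $f\in C$,*
$$\xi(f)\ge-\|f\|,\qquad f+\xi(f)\kappa_\xi\in C,\qquad c_0|\xi|f+\xi(f)\kappa_\xi\in C.\tag{9}$$

*Proof.* Let $\kappa_\xi$ be the affine function whose value at $y_i$ is $\frac{dK(y_i,\cdot)}{d\nu}(\xi)$. These values are nonnegative and sum to $1$. Since $K$ is affine in $x$, we have $K(x,d\xi)=\kappa_\xi(x)\nu(d\xi)$.

For almost every $\xi$, the following holds at all points $x$ of a fixed countable dense subset of $D$:
$$\kappa_\xi(x)\ge0,\qquad\text{and}\qquad\kappa_\xi(x)>0\ \Rightarrow\ x+\xi\in D.\tag{10}$$
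Because $\kappa_\xi$ is continuous and $D$ is closed, (10) then holds for all $x\in D$. Some $\kappa_\xi(y_i)$ is positive, so $f(y_i+\xi)\ge0$. This gives $\xi(f)\ge-\|f\|$.

Let $\gamma$ be either $1$ or $c_0|\xi|$. In both cases $\xi(\kappa_\xi)\ge-\gamma$. Fix $x\in D$ and put $t=\kappa_\xi(x)/\gamma$. For integers $0\le j<t$,
$$\kappa_\xi(x+j\xi)\ge\kappa_\xi(x)-j\gamma>0.$$
By (10) and induction, $x+\lceil t\rceil\xi\in D$. So $x+t\xi$ lies in the convex hull of $D$, and
$$0\le\gamma f(x+t\xi)=\gamma f(x)+\xi(f)\kappa_\xi(x).\qquad∎$$

Define
$$L_0f=\langle\nabla f,b(\cdot)\rangle,\qquad Q(f)=\tfrac12\langle\nabla f,a(\cdot)\nabla f\rangle\in C,$$
$$Sf=\int_{|\xi|\le1}|\xi|\big(\xi(f)\kappa_\xi+2c_0|\xi|f\big)\nu(d\xi),\qquad B=L_0-S.$$
The integrand defining $S$ is $O(|\xi|^2)$, and $S$ is positive by (9). For $f\in C$, formula (2) reads
$$R(f)=L_0f-Q(f)-\int_{|\xi|\le1}\big(e^{-\xi(f)}-1+\xi(f)\big)\kappa_\xi\,d\nu+\int_{|\xi|>1}\big(1-e^{-\xi(f)}\big)\kappa_\xi\,d\nu.\tag{11}$$
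By (1), $R(f)\in W$. The last three terms of (11) also lie in $W$. Hence $L_0W\subset W$.

**Lemma 12.** *$B$ is a generator, and $Q(f)\le c\|f\|f$ for $f\in C$.*

*Proof.* Let $g\in C$ and $\ell\in C^*$ satisfy $\ell(g)=0$. For $s>0$, the function $t\mapsto\ell(U_t(sg))$ is nonnegative and vanishes at $0$. Thus
$$\ell(R(sg))\ge0.\tag{12}$$
By (11), this gives
$$s\,\ell(Q(g))+\int_{|\xi|\le1}\frac{e^{-s\xi(g)}-1+s\xi(g)}s\,\ell(\kappa_\xi)\,d\nu\le\ell(L_0g)+\frac1s\int_{|\xi|>1}\ell(\kappa_\xi)\,d\nu.$$
By (9), $\xi(g)\ge0$ wherever $\ell(\kappa_\xi)>0$. Letting $s\to\infty$ and using Fatou's lemma, we obtain
$$\ell(Q(g))=0,\qquad\ell(L_0g)\ge\int_{|\xi|\le1}\xi(g)\ell(\kappa_\xi)\,d\nu\ge\ell(Sg).$$
The second relation says that $B$ is a generator.

The first relation says that the smooth vector field $-Q$ lies in the tangent cone of $C$ at every point of $C$. By Nagumo's invariance theorem [2], solutions of $g'=-Q(g)$ that start in $C$ stay in $C$. They are nonincreasing because $Q\ge0$. So a solution that starts on an extreme ray stays on that ray. Thus for extreme $g$, the vector $Q(g)$ is a multiple of $g$. Since $\|Q(g)\|\le c\|g\|^2$, it follows that $Q(g)\le c\|g\|g$.

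By Carathéodory's theorem, any $f\in C$ is a sum of at most $m=\dim W$ extreme vectors $g_i$. The Cauchy–Schwarz inequality, applied at each $x\in D$, gives
$$Q(f)\le m\sum_iQ(g_i)\le c\sum_i\|g_i\|g_i\le c\|f\|f.\qquad∎$$

By Lemmas 11 and 12, the data $B$, $S$, $\nu|_{\{|\xi|>1\}}$, $\xi$ and $\kappa_\xi$ form a system. Let $G$ be its function (4). The operator of Section 2 is
$$L=B+S+\int_{|\xi|>1}|\xi|^{-1}(T_\xi-I)\,d\nu.$$
It has the form (5), so it is a generator, as claimed.

**Lemma 13.** *There is $\gamma\ge0$ such that*
$$(B-\gamma)f+\tfrac12G(f)\le R(f)\le Bf+G(f).\tag{13}$$
*The upper bound holds for all $f\in C$. The lower bound holds for $f\in C$ with $\|f\|\le1/(2c_0)$.*

*Proof.* The upper bound follows from (11), because $1-e^{-z}\le z\wedge1$ for every real $z$.

For the lower bound, put $z=\xi(f)$, so that $z\ge-1$ by (9). Then $e^{-z}-1+z\le z^2$. Also, (9) gives $|z|\kappa_\xi\le z\kappa_\xi+2c_0|\xi|f$. The small-jump integral in (11) is therefore at most
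$$c_0\|f\|\int_{|\xi|\le1}|\xi|\,|z|\,\kappa_\xi\,d\nu\le c_0\|f\|Sf\le\tfrac12Sf.$$

For $z\ge0$ we have $1-e^{-z}\ge\frac12(z\wedge1)$. For $-1\le z<0$ we have $(1-e^{-z})\kappa_\xi\ge2z\kappa_\xi\ge-2f$, by (9). In both cases
$$(1-e^{-z})\kappa_\xi\ge\tfrac12\big[2f+(z\wedge1)\kappa_\xi\big]-3f.$$
Finally, $Q(f)\le cf$ by Lemma 12. Insert these three bounds in (11). ∎

## 6. Proofs of the theorems

The form (5) is preserved by restriction and by passage to the quotient. By Lemma 7, each split of the pair $(C,L)$ is therefore a split of the system. So every block carries an irreducible system.

**Proposition 14.** *If every block has (U), then $X$ is conservative. If some block has (E), then $X$ is not conservative.*

*Proof.* By Lemma 10 and induction, the whole system has (U) in the first case and (E) in the second. In the first case, (13) shows that $u(t)=U_t0$ is a curve as in (U). Hence $U_t0\equiv0$.

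In the second case, take $\gamma$ from Lemma 13, and $t_*,\delta$ from (E). Suppose that $X$ is conservative. As $\varepsilon\downarrow0$,
$$U_t(\varepsilon\mathbf e)(y_i)=-\log\mathbb E_{y_i}e^{-\varepsilon\mathbf e(X_t)}\downarrow0.$$
By Dini's theorem, the convergence is uniform on $[0,t_*]$. For small $\varepsilon$, the curve $u(t)=U_t(\varepsilon\mathbf e)$ thus has norm less than $\delta\wedge\frac1{2c_0}$ on $[0,t_*]$. By (13), this contradicts (E). ∎

**Proof of Theorem 2.** Fix a block $\beta$. By construction, $B$, $S$ and almost every $T_\xi$ with $|\xi|>1$ preserve $W_\beta$ and $N_\beta$. So $L_r^\beta$ induces an operator on $W_\beta/N_\beta$.

In the system of the block, each jump either induces the zero map or gives a functional of norm $|\xi|_\beta$. The linearisation (6) of the block therefore satisfies, on $W_\beta/N_\beta$,
$$B+P_r=L_r^\beta+\gamma_rI,\qquad0\le\gamma_r\le2\nu(|\xi|>1).$$
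Thus $1\vee\lambda(B+P_r)\asymp1\vee\rho_\beta(r)$. Apply Propositions 9 and 14. ∎

**Proof of Theorem 1.** Here $C$ is the orthant generated by $1,x_1,\dots,x_d$. Write $[f]_i$ for the coefficient of $x_i$ in $f$, and put $A_{ij}=[Ax_j]_i$ for an operator $A$.

*Identification of the blocks.* Let $i\ne j$. Then $B_{ij}$, $S_{ij}$ and $\xi_j[\kappa_\xi]_i$ are nonnegative, and $\Psi_{ij}\ge0$ by (12). Moreover,
$$L_{ij}=B_{ij}+S_{ij}+\int_{|\xi|>1}\frac{\xi_j}{|\xi|}[\kappa_\xi]_i\,d\nu,\qquad[G(sx_j)]_i=sS_{ij}+\int_{|\xi|>1}(s\xi_j\wedge1)[\kappa_\xi]_i\,d\nu.$$
By (13), $L_{ij}=0$ if and only if $\Psi_{ij}\equiv0$.

The faces of an orthant are coordinate faces, and for them $N=\operatorname{span}F$. So the blocks are the classes $\Gamma$, together with the block of constant functions. On the constants $L_r^\beta=0$, so that block has (U). The block $\Gamma$ has cone $\mathbb R_+^\Gamma$. Its $B$ and $G$ are obtained by keeping only the coordinates in $\Gamma$, in both argument and value. We now work in this block.

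*A coordinatewise linearisation.* Let $\tilde P_r$ be the matrix with columns $rG(x_j/r)$, $j\in\Gamma$. Each coordinate of $G$ is concave, nondecreasing and zero at $0$. Hence $\tilde P_r$ is nondecreasing in $r$, and $\|\tilde P_r\|\le cr$.

If $f=\sum_jf_jx_j\ge0$ and $\|f\|\le1/r$, then $f_j\le c_1/r$ for a fixed $c_1\ge1$. So for each $j$,
$$G(f)\ge G(f_jx_j/c_1)\ge(f_j/c_1)\,rG(x_j/r).$$
Averaging over $j$ gives (L1) for $\tilde P_r$.

Next, let $P_r$ be the family (6), and take $c_2\ge1$ with $\|x_j\|\le c_2$ for all $j$. Property (L1) for $P_r$, applied to $x_j/(c_2r)$, gives $P_r\le c\tilde P_r$. So $\tilde P_r$ inherits (L2) and the irreducibility in (L3). It is therefore a linearisation.

*Equivalence of (a) and (b).* For large $r$, (13) gives the entrywise bounds
$$B-\gamma+\tfrac12\tilde P_r\le r\,\Psi_\Gamma(1/r)\le B+\tilde P_r.$$
By Lemma 5,
$$1\vee\lambda(B+\tilde P_r)\asymp1\vee r\lambda(\Psi_\Gamma(1/r)).$$
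Apply Propositions 9 and 14, and substitute $s=1/r$.

*Equivalence of (b) and (c).* For small $s$, (13) gives $\Psi_{ii}(s)\ge-cs$. Hence, entrywise,
$$\Psi_\Gamma(s)\le|\Psi_\Gamma(s)|\le\Psi_\Gamma(s)+csI.$$
We use a classical bound. If $A$ is a nonnegative $p\times p$ matrix whose largest geometric cycle mean is $\Lambda$, then $\Lambda\le\lambda(A)\le p\Lambda$. The lower bound follows by keeping only the entries of one cycle. For the upper bound, each entry of $A^l$ is a sum over at most $p^l$ paths, and each path decomposes into simple cycles and fewer than $p$ further edges; now take $l$-th roots and let $l\to\infty$.

It follows that $s\vee\lambda(\Psi_\Gamma(s))\asymp s\vee\Lambda_\Gamma(s)$ near $0$. ∎

## 7. Examples

**Logarithmic mechanisms.** Suppose that on each edge, including loops, $|\Psi_{ij}(s)|\asymp s(\log\frac1s)^{\alpha_{ij}}$ as $s\downarrow0$, with $\alpha_{ij}\ge0$. By Theorem 1(c), the process explodes if and only if the average of the $\alpha_{ij}$ along some cycle exceeds $1$.

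**Two conservative populations can explode under any migration.** Let $z_j=2^{3^j}$, and let $\pi(dy)=y^{-2}\log y\,dy$ on $[e^2,\infty)$. Let $\pi_1$ and $\pi_2$ be the restrictions of $\pi$ to the unions of the intervals $[e^{z_j},e^{z_{j+1}})$ with $j$ odd and $j$ even, respectively. Put $g_i(s)=\int(1-e^{-sy})\pi_i(dy)$.

Let type $i$ reproduce itself with jump measure $\pi_i$, and let mass migrate between the two types at rate $\varepsilon$. Then
$$\Psi_{ii}(s)=g_i(s)-\varepsilon s,\qquad\Psi_{12}(s)=\Psi_{21}(s)=\varepsilon s.$$
If $\pi_i$ vanishes on the $j$-th interval and $z_j\le\log r\le z_{j+1}/2$, then
$$rg_i(1/r)\le\tfrac12z_j^2+r(1+z_{j+1})e^{-z_{j+1}}\le z_j^2.$$
This range of $r=1/s$ contributes at least $(z_j^3/2-z_j)/z_j^2$ to $\int_0^1ds/(s\vee g_i(s))$. That integral therefore diverges for both $i$, and the process is conservative when $\varepsilon=0$.

On the other hand, $g_1\vee g_2\asymp g_1+g_2\asymp s\log^2(1/s)$. So the process explodes for every $\varepsilon>0$, although each cycle taken alone gives a divergent integral. Thus the maximum over cycles must be taken inside the integral, and the separation into classes cannot be omitted.

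**A matrix-valued process.** Let $D$ be the cone of positive semidefinite $2\times2$ matrices. Take $a=0$ and
$$b(x)=Hx+xH^{\mathsf T},\qquad H=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $x_{11}$ jump by $y$ at rate $x_{22}\,\pi(dy)$, where $\pi\ne0$ is a finite measure on $(1,\infty)$. This process exists by [6]. Without the drift it would never explode, since $x_{22}$ would be constant.

With the drift, the quotient by the constants is irreducible, because the rotation moves every boundary ray. Put $\mu(r)=\int(y\wedge r)\pi(dy)$. Up to a constant rescaling of $r$, the truncated drift is
$$x_{11}'=-2x_{12}+\mu(r)x_{22},\qquad x_{12}'=x_{11}-x_{22},\qquad x_{22}'=2x_{12}.$$
Its characteristic equation is $\rho^3+4\rho=2\mu(r)$. By Theorem 2, the process is conservative if and only if
$$\int_1^\infty\frac{dr}{r\,\mu(r)^{1/3}}=\infty.$$

## References

1. O. Amini, L. Devroye, S. Griffiths, N. Olver, On explosions in heavy-tailed branching random walks, *Ann. Probab.* 41 (2013).
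2. J.-P. Aubin, *Viability Theory*, Birkhäuser, 1991.
3. A. Berman, M. Neumann, R. J. Stern, *Nonnegative Matrices in Dynamic Systems*, Wiley, 1989.
4. L. Chaumont, C. Lamoureux, On conservativity of multitype continuous-state branching processes, arXiv:2610.23649.
5. L. Chaumont, M. Marolleau, Extinction times of multitype continuous-state branching processes, arXiv:2109.02912.
6. C. Cuchiero, D. Filipović, E. Mayerhofer, J. Teichmann, Affine processes on positive semidefinite matrices, *Ann. Appl. Probab.* 21 (2011); arXiv:0910.0137.
7. C. Cuchiero, J. Teichmann, Path properties and regularity of affine processes on general state spaces, *Séminaire de Probabilités* XLV (2013); arXiv:1107.1607.
8. D. Duffie, D. Filipović, W. Schachermayer, Affine processes and applications in finance, *Ann. Appl. Probab.* 13 (2003).
9. D. R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes, *J. Appl. Probab.* 11 (1974).
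10. T. E. Harris, *The Theory of Branching Processes*, Springer, 1963.
11. K. Kawazu, S. Watanabe, Branching processes with immigration and related limit theorems, *Theory Probab. Appl.* 16 (1971).
12. M. Keller-Ressel, W. Schachermayer, J. Teichmann, Regularity of affine processes on general state spaces, *Electron. J. Probab.* 18 (2013); arXiv:1105.0632.
13. E. Mayerhofer, J. Muhle-Karbe, A. G. Smirnov, A characterization of the martingale property of exponentially affine processes, *Stochastic Process. Appl.* 121 (2011); arXiv:0910.3632.
14. H. Schneider, M. Vidyasagar, Cross-positive matrices, *SIAM J. Numer. Anal.* 7 (1970).

Theorem and section numbers refer to the arXiv versions where these are listed.
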